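\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\mathfrak h}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\GA}{\Gamma}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The solvable Lie group $N_{6,28}$: a short proof that its
C*-algebra is almost $C_0(\K)$}
\author{Claude}
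\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inoue, Lin and Ludwig proved that the C*-algebra of the Iwasawa
$AN$-group $N_{6,28}$ of $Sp(2,\R)$ is almost $C_0(\K)$, and described
its Fourier transform by explicit boundary conditions. We give a short
proof of both statements. A single operator identity reduces all the
boundary conditions to an elementary estimate for scalar functions.
\end{abstract}

\section{Introduction}

Let $\A$ be a C*-algebra, and choose a representation $\pi_\gamma$ in
each class $\gamma$ of its spectrum $\wh\A$. The Fourier transform
\[
 \F(F)=\wh F:=(\pi_\gamma(F))_{\gamma\in\wh\A},\qquad F\in\A,
\]
embeds $\A$ in the algebra $l^\infty(\wh\A)$ of bounded operator fields.
To describe $\A$ in this picture is to say which fields occur.

This point of view goes back to Fell \cite{Fe}. Explicit answers are known
for the $ax+b$-like groups \cite{Lin-Lud1} and for the Heisenberg and
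threadlike groups \cite{Lu-Tu}. Inoue, Lin and Ludwig \cite{ILL1} treated
the group $G_6=N_{6,28}$, whose dual has seven strata. They introduced the
almost $C_0(\K)$-C*-algebras, showed that $C^*(G_6)$ is one, and
identified its Fourier transform with an explicit set of fields
$D^*(G_6)$. Further groups are treated in \cite{ILL2,Lin-Lud2}. There are
also general results. For nilpotent groups, Belti\c t\u a, Belti\c t\u a
and Ludwig \cite{Be-Be-Lu} obtained boundary conditions from the
Choi--Effros lifting theorem. For completely solvable groups, $G_6$ among
them, Belti\c t\u a and Belti\c t\u a \cite{Be-Be} constructed composition
series with subquotients $C_0(\GA,\K)$. These results give no formulas for
the boundary conditions, so they do not yield $D^*(G_6)$.

In this paper we reprove the theorem of \cite{ILL1}, with its explicit
boundary conditions. The original proof determines the closures of the
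coadjoint orbits, uses the Leptin--Ludwig homeomorphism, estimates
integral kernels separately for each family of representations, and ends
with the noncommutative Stone--Weierstrass theorem. We need none of these
steps. The C*-algebra of a semidirect product $K\ltimes V$, with $V$ a
vector group, is densely spanned by products $\psi h$, where
$\psi\in C_c(K)$ and $h\in C_c(V^*)$. On such a product, the error in each
boundary condition is \emph{exactly} a convolution operator times a
multiplication operator; see \eqref{key}. It remains only to estimate the
multiplier, which is done by Taylor's formula for a polynomial of degree
at most two. The only substantial result quoted is Mackey's description of
the dual of $K\ltimes V$ as a set.

The cells that enter the definition of $D^*(G_6)$, and the bounded overlap
estimate for sums over them, come from \cite{ILL1}. The products $\psi h$
are standard in the theory of crossed products \cite{Wi}. The idea of
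reading the behaviour of an operator modulo compact operators from its
coefficient functions is familiar from the study of essential spectra
\cite{Ge-If}.

Section \ref{class} recalls the definition and gives a criterion for a
field to be a Fourier transform. Sections \ref{group} and \ref{dual}
describe $G_6$ and its dual. Section \ref{bound} proves the boundary
conditions, and Section \ref{final} contains the theorem. A few misprints
in the definition of $D^*(G_6)$ have to be corrected; they are listed in
Remark \ref{compare}.

\section{Almost $C_0(\K)$-C*-algebras}\label{class}

Let $\A$ be a separable C*-algebra and let
$S_0\subset\dots\subset S_d=\wh\A$ be closed sets, $S_0$ being the set of
characters. Assume that $\GA_0:=S_0$ and $\GA_i:=S_i\setminus S_{i-1}$ are
Hausdorff, and that all $\pi_\gamma$ with $\gamma\in\GA_i$ act on one
Hilbert space $\HH_i$. For $\Sigma\subset\wh\A$, let $CB(\Sigma)$ be the
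algebra of bounded fields on $\Sigma$ that are norm continuous on each
$\Sigma\cap\GA_i$. We write $\K$ for the compact operators on the relevant
Hilbert space, and $\dis$ for distance in norm.

\begin{definition}[\cite{ILL1}]\label{almost}
The algebra $\A$ is \emph{almost $C_0(\K)$} if $\F(\A)\subset CB(\wh\A)$
and, for $i=1,\dots,d$, there is a uniformly bounded sequence of linear
maps $\Lambda_{i,k}:CB(S_{i-1})\to CB(S_i)$ with
\[
 \lim_{k\to\infty}\dis\Big(\big(\Lambda_{i,k}(\wh F|_{S_{i-1}})-\wh F\,\big)
 \big|_{\GA_i},\,C_0(\GA_i,\K)\Big)=0,\qquad F\in\A .
\]
\end{definition}

The adjoint of this relation, also required in \cite{ILL1}, is equivalent
to it, since $C_0(\GA_i,\K)$ is self-adjoint.

The next lemma is a form of the usual description of an extension as a
pullback; compare \cite{Bu} and \cite[Section 3]{Be-Be-Lu}.

\begin{lemma}\label{recon}
Suppose that $\F(\A)\subset CB(\wh\A)$ and that the following hold.
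\begin{enumerate}
\item[(a)] For $i\ge0$, each element of $C_0(\GA_i,\K)$, extended by zero
to $S_i$, is the restriction of a Fourier transform.
\item[(b)] For $i\ge1$, we are given a normed space $\B_i$ containing
$CB(\GA_i)$ isometrically, and maps $\si_{i,\de}:CB(S_{i-1})\to\B_i$, such
that every $\phi\in\F(\A)$ satisfies
\begin{equation}\label{bc}
 \lim_{\de\to0}\dis\big(\phi|_{\GA_i}-\si_{i,\de}(\phi|_{S_{i-1}}),\,
 C_0(\GA_i,\K)\big)=0 .
\end{equation}
\end{enumerate}
Then $\F(\A)$ is the set of all $\phi\in CB(\wh\A)$ with
$\phi|_{\GA_0}\in C_0(\GA_0)$ that satisfy \eqref{bc} for $i=1,\dots,d$.
\end{lemma}

\begin{proof}
Fourier transforms lie in this set, by (b) and Gelfand theory.
Conversely, let $\phi$ lie in it. By (a), $\phi$ agrees with a Fourier
transform on $S_0$. Suppose that $\phi=\wh F$ on $S_{i-1}$. The conditions
\eqref{bc} for $\phi$ and for $\wh F$ then contain the same term
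$\si_{i,\de}(\phi|_{S_{i-1}})$. Subtracting gives
$(\phi-\wh F)|_{\GA_i}\in C_0(\GA_i,\K)$. By (a), $\phi$ agrees with a
Fourier transform on $S_i$, and we conclude by induction.
\end{proof}

\section{The group $G_6$ and its orbits}\label{group}

Let $G=G_6$ be the simply connected Lie group whose Lie algebra has a
basis $A,B,P,Q,R,S$ with nonzero brackets
\begin{gather*}
 [P,Q]=R,\quad [P,R]=S,\quad [A,P]=\tfrac12P,\quad [B,P]=-\tfrac12P,\\
 [B,Q]=Q,\quad [A,R]=[B,R]=\tfrac12R,\quad [A,S]=S .
\end{gather*}
We use two semidirect products $K\ltimes V$ with $V$ a vector group. On
$V^*$, the symbol $|\cdot|$ denotes the maximum norm in the dual basis.

The first is $G$ itself, with $K=\exp(\R A+\R B+\R P)$ and $V=\exp\h$,
where $\h=\R Q+\R R+\R S$. Throughout the paper we write, for $t\in K$,
\[
 t=(a,b,p)=\exp(aA+bB)\exp(pP),\qquad u:=e^{-a/2},\qquad v:=e^{-b/2}.
\]
Then $da\,db\,dp$ is a left Haar measure, and
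\begin{equation}\label{law}
 (a',b',p')(a,b,p)=\big(a'+a,\ b'+b,\ (u/v)p'+p\big).
\end{equation}
To $\ell=qQ^*+rR^*+sS^*=(q,r,s)\in\h^*$ we attach the polynomial
$f(p)=q-rp+\frac12sp^2$. The brackets show that $K$ acts on $\h^*$ by
\begin{equation}\label{action}
 t\ell=\big(v^2f(p),\ -uvf'(p),\ u^2f''(p)\big).
\end{equation}
In particular $\Phi:=2qs-r^2$ satisfies $\Phi(t\ell)=u^2v^2\Phi(\ell)$.

The second is the quotient $G':=G/\exp(\R R+\R S)$. Here
$K=\exp(\R A+\R B)$, $V=\exp(\R P+\R Q)$, and
\begin{equation}\label{action2}
 t(\alpha P^*+\beta Q^*)=(u/v)\alpha P^*+v^2\beta Q^* .
\end{equation}

The following table is read off from \eqref{action} and \eqref{action2},
with $\ve,\nu=\pm1$. Rows 0--3 list all $K$-orbits for $G'$. Rows 4--6
list all $K$-orbits for $G$, except the three in the line $\R Q^*$. The
last two columns give bases for the Lie algebras of the stabilizer $Z$ of
$\ell$, which is a vector group, and of a closed normal subgroup $N$ with
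$K=N\rtimes Z$.
\[
\begin{array}{c|c|c|c|c}
 i&\ell&K\ell&Z&N\\ \hline
 0&0&\{0\}&A,\ B&-\\
 1&\ve P^*&\R^+\ve P^*&A+B&A-B\\
 2&\nu Q^*&\R^+\nu Q^*&A&B\\
 3&\ve P^*+\nu Q^*&\R^+\ve P^*+\R^+\nu Q^*&-&A,\ B\\ \hline
 4&\ve R^*&\{s=0,\ \ve r>0\}&A-B&A+B,\ P\\
 5&\ve S^*&\{\Phi=0,\ \ve s>0\}&B&A+B,\ P\\
 6&\ve S^*+\nu Q^*&\{\ve\nu\Phi>0,\ \ve s>0\}&-&A,\ B,\ P
\end{array}
\]
Whenever a row is fixed, $K,V,Z,N$ denote the groups of that row. In every
row, $n\mapsto n\ell$ is a homeomorphism of $N\cong K/Z$ onto $K\ell$.

For $i\le3$, let $X_i$ be the union of the orbits in rows $0,\dots,i$. Put
$X_4=\{s=0\}$, $X_5=\{s\Phi=0\}$ and $X_6=\h^*$. Each $X_i$ is closed and
invariant, and each orbit of row $i$ is open in $X_i$.

\section{The dual space and the continuity condition}\label{dual}

\subsection{The irreducible representations}

We identify $C^*(V)$ with $C_0(V^*)$. For $\psi\in C_c(K)$ and
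$h\in C_0(V^*)$, let $\psi h\in C^*(K\ltimes V)$ be the element that acts
in every representation $\pi$ as $\pi|_K(\psi)\,\pi|_V(h)$. Since product
functions span a dense subspace of $L^1(K\ltimes V)$, the elements
$\psi h$ with $h\in C_c(V^*)$ span a dense subspace of $C^*(K\ltimes V)$.
In rows 0--3 we pass between $G$ and $G'$ by the surjection
$C^*(G)\to C^*(G')$. Multiplication by a function $g$ is denoted by
$M(g)$.

Fix $\ell$ in the table. Define $j(z)>0$ by
$\int_N\xi(znz^{-1})\,dn=j(z)\int_N\xi(n)\,dn$, so that $j(z)\,dn\,dz$ is
a left Haar measure on $K=NZ$. For $\chi\in\wh Z$, the representation
$\pi_{\ell,\chi}:=\ind_{Z\ltimes V}^{K\ltimes V}(\chi\otimes e^{i\ell})$
acts on $L^2(N)$ by
\begin{equation}\label{pi}
\begin{split}
 \pi_{\ell,\chi}(n_0z)\xi(n)&=\chi(z)\,j(z)^{1/2}\,\xi(z^{-1}n_0^{-1}nz),\\
 \pi_{\ell,\chi}|_V(h)\xi(n)&=h(n\ell)\,\xi(n).
\end{split}
\end{equation}
Put $\GA_\ell=\{\pi_{\ell,\chi};\ \chi\in\wh Z\}$. Let $\GA_i$ be the
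union of the $\GA_\ell$ in row $i$, and $S_i=\GA_0\cup\dots\cup\GA_i$.
These are the strata and the realizations used in \cite{ILL1}.

We use Mackey's theorem in the following form \cite[Section 6.6]{Fo}.
\emph{Let a second countable locally compact group $K$ act on a vector
group $V$, with finitely many orbits in $V^*$. Let $\ell$ run through
representatives of the orbits, and $\tau$ through the dual of the
stabilizer $K_\ell$. Then the representations
$\ind_{K_\ell\ltimes V}^{K\ltimes V}(\tau\otimes e^{i\ell})$ are
irreducible, pairwise inequivalent, and exhaust the dual of
$K\ltimes V$.} For $G$, the orbits in $\R Q^*$ give exactly the
irreducible representations that factor through $G'$. Hence
$S_3=\wh{G'}$, the set $\wh G$ is the disjoint union of the $\GA_\ell$,
and $S_0$ is the set of characters.

The next lemma is a concrete case of Green's imprimitivity theorem
\cite{Gr}. We include the direct proof.

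\begin{lemma}\label{compact}
Let $\psi\in C_c(K)$, and let $g$ be a bounded Borel function on $N$
vanishing at infinity. Then the field
$T_{\psi,g}(\chi):=\pi_{\ell,\chi}|_K(\psi)M(g)$ lies in $C_0(\wh Z,\K)$.
The fields $T_{\psi,g}$ with $g\in C_c(N)$ span a dense subspace.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $g$ has compact support. By
\eqref{pi}, the integral kernel of $T_{\psi,g}(\chi)$ is
$\int_Z\chi(z)\kappa(n,z,n')\,dz$, where
\[
 \kappa(n,z,n')=j(z)^{1/2}\Delta_N(n')^{-1}\,\psi(nzn'^{-1})\,g(n')
\]
and $\Delta_N$ is the modular function. The map
$(n,z,n')\mapsto(nzn'^{-1},n')$ is a homeomorphism of $N\times Z\times N$
onto $K\times N$. So $\kappa$ is bounded with compact support. Moreover,
the functions $\kappa$ with $g\in C_c(N)$ span a dense subspace of
$L^1(Z,L^2(N\times N))$, because $C_c(K)\otimes C_c(N)$ is dense in
$C_c(K\times N)$ in the inductive limit topology. Now view
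$L^2(N\times N)$ as the Hilbert--Schmidt operators. The Fourier transform
in $z$ is a contraction of $L^1(Z,L^2(N\times N))$ into $C_0(\wh Z,\K)$
with dense range, as one sees on elementary tensors.
\end{proof}

\begin{proposition}\label{strata}
Let $\ell$ be in row $i$.
\begin{enumerate}
\item For $F\in C^*(G)$, the map $\chi\mapsto\pi_{\ell,\chi}(F)$ is
uniformly norm continuous.
\item Each element of $C_0(\wh Z,\K)$, viewed as a field on $\GA_\ell$ and
extended by zero to $S_i$, is the restriction of a Fourier transform.
\item $S_i$ is closed in $\wh G$, and $\GA_i$ is the topological sum of
the spaces $\GA_\ell\cong\wh Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Regard $\chi,\chi'\in\wh Z$ as characters of $K$ trivial on $N$. Then
\[
 \|\pi_{\ell,\chi}(\psi h)-\pi_{\ell,\chi'}(\psi h)\|
 \le\|(\chi\overline{\chi'}-1)\psi\|_1\,\|h\|_\infty ,
\]
and the assertion follows by density.

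(2) Let $g\in C_c(N)\cong C_c(K\ell)$. Extend it by zero to $X_i$, and
then to a function $h\in C_c(V^*)$. The Fourier transform of $\psi h$
equals $T_{\psi,g}$ on $\GA_\ell$ and vanishes on $S_i\setminus\GA_\ell$.
The $*$-homomorphism $F\mapsto\wh F|_{S_i}$ has closed range, so Lemma
\ref{compact} gives the assertion.

(3) In the dual of $K\ltimes V$, which is closed in $\wh G$, the set $S_i$
is the common zero set of the $\wh{\psi h}$ with $h|_{X_i}=0$. So it is
closed. The sets $\{\wh F\ne0\}$ form a basis of the topology of $\wh G$.
Their traces on $\GA_i$ are open in the topological sum by (1), and
include a basis of it by (2).
\end{proof}

\subsection{The induced representations $\si_m$}

For $m\in V^*$, the representation $\si_m:=\ind_V^{K\ltimes V}e^{im}$ acts
on $L^2(K)$. If $\lambda$ is the left regular representation of $K$, then
\begin{equation}\label{sigma}
 \si_m(\psi h)=\lambda(\psi)M(h_m),\qquad\text{where } h_m(t):=h(tm).
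\end{equation}
For $\ell$ in the table, the partial Fourier transform
$\xi\mapsto\int_Z\xi(nz)j(z)^{1/2}\chi(z)\,dz$ identifies $L^2(K)$ with
$L^2(\wh Z,L^2(N))$, and $\si_\ell$ with
$\int^\oplus\pi_{\ell,\chi}\,d\chi$. From now on we use it to regard
$CB(\GA_\ell)$ as a C*-algebra of operators on $L^2(K)$. Thus
\begin{equation}\label{ident}
 \wh F|_{\GA_\ell}=\si_\ell(F),\qquad T_{\psi,g}=\lambda(\psi)M(g),
\end{equation}
where $g$ is viewed as a right $Z$-invariant function on $K$.

Fix a row $i\ge1$. Call $m\in X_i$ \emph{lower} if it lies in no orbit of
row $i$. For such $m$ and for $\phi\in CB(S_{i-1})$ we define
$\si_m(\phi)$ as follows.
\begin{itemize}
\item Suppose that $m=n\ell'$, with $\ell'$ in the table and $n$ in the
group $N$ of its row. The unitary right translation by $n$ conjugates
$\si_{\ell'}$ to $\si_m$. Let $\si_m(\phi)$ be the corresponding conjugate
of $\phi|_{\GA_{\ell'}}$.
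\item Otherwise $i\ge4$ and $m=cQ^*\in\h^*$. The Fourier transform in $p$
turns $\si_m$ into the direct integral
$\int_\R^\oplus\si_{yP^*+cQ^*}\,dy$ of representations of $G'$. Put
$\si_m(\phi)=\int_\R^\oplus\si_{yP^*+cQ^*}(\phi)\,dy$, the integrand being
defined as in the first case. It is strongly continuous for $y\neq0$.
\end{itemize}
All we shall use is that $\phi\mapsto\si_m(\phi)$ is a linear contraction
and that $\si_m(\wh F|_{S_{i-1}})=\si_m(F)$.

\section{The boundary conditions}\label{bound}

Fix $\ell$ in a row $i\ge1$.

\subsection{Reduction to scalar functions}

Suppose that for each $\de\in(0,1)$ we are given countably many disjoint
Borel sets $U\subset K$, called \emph{cells}. Each cell carries a Borel
set $U^+\subset K$, a lower functional $m_U$, and a Borel weight
$\theta_U$ with $|\theta_U|\le1_U$. Put
\begin{equation}\label{sum}
 \si_{\ell,\de}(\phi):=\sum_U M(1_{U^+})\,\si_{m_U}(\phi)\,M(\theta_U),
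 \qquad\phi\in CB(S_{i-1}).
\end{equation}

\begin{proposition}\label{reduce}
Assume the following.
\begin{enumerate}
\item[(C1)] No point lies in $U^+$ for more than $27$ cells $U$.
\item[(C2)] If $L\subset K$ is compact and $\de$ is small enough, then
$LU\subset U^+$ for all cells $U$.
\item[(C3)] For $h\in C_c(V^*)$, the function
\[
 g_\de(t):=h(t\ell)-\sum_U\theta_U(t)\,h(tm_U)
\]
is a sum $g'_\de+g''_\de$, where $g'_\de$ is a bounded Borel function on
$K/Z$ vanishing at infinity, and $\|g''_\de\|_\infty\to0$ as $\de\to0$.
\end{enumerate}
Then \eqref{sum} converges strongly, $\|\si_{\ell,\de}\|\le\sqrt{27}$, and
every Fourier transform $\phi$ satisfies
\begin{equation}\label{bcl}
 \lim_{\de\to0}\dis\big(\phi|_{\GA_\ell}-\si_{\ell,\de}(\phi|_{S_{i-1}}),\,
 C_0(\GA_\ell,\K)\big)=0 .
\end{equation}
\end{proposition}

\begin{proof}
For any finite set of cells and $\xi\in L^2(K)$, (C1) and the
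Cauchy--Schwarz inequality give
\[
 \Big\|\sum_U1_{U^+}\si_{m_U}(\phi)(\theta_U\xi)\Big\|^2
 \le27\,\|\phi\|^2\sum_U\|1_U\xi\|^2 .
\]
This proves the convergence and the bound. By the bound, it suffices to
prove \eqref{bcl} for $\phi=\wh{\psi h}$ with $h\in C_c(V^*)$. For small
$\de$, (C2) with $L=\supp\psi$ shows that
$M(1_{U^+})\lambda(\psi)M(1_U)=\lambda(\psi)M(1_U)$ for all $U$. So
\eqref{sigma} and \eqref{ident} give
\begin{equation}\label{key}
 \phi|_{\GA_\ell}-\si_{\ell,\de}(\phi|_{S_{i-1}})=\lambda(\psi)\,M(g_\de).
\end{equation}
Now $\lambda(\psi)M(g'_\de)\in C_0(\GA_\ell,\K)$ by Lemma \ref{compact},
while $\|\lambda(\psi)M(g''_\de)\|\le\|\psi\|_1\|g''_\de\|_\infty\to0$.
\end{proof}

\subsection{The cells}

We now write the cells of \cite[Section 6]{ILL1} in our coordinates,
together with an inner region $W\subset K$. Fix $D>0$ and numbers
$\rho=\rho_\de>0$ with $\rho\to\infty$ and $\de^{1/2}e^\rho\to0$ as
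$\de\to0$. Fix also a continuous function $\theta:[0,\infty)\to[-1,1]$
supported in $[0,1]$, with $\theta(0)=1$. Put $I(c,k)=[ck,ck+c)$.

\begin{definition}\label{cells}
Unless stated otherwise, $U^+=K$ and $\theta_U=1_U$.

\emph{Rows 1--3.} Call a nonzero coordinate of $t\ell$ \emph{small} if its
modulus is at most $\de$ (rows 1, 2) or $\de^6$ (row 3). Let $W$ be the
set of $t$ for which no coordinate is small. Divide $K\setminus W$ into
cells according to which coordinates are small, and obtain $m_U$ from
$\ell$ by replacing those coordinates by $0$.

\emph{Rows 4--6.} The polynomial $f$ of $\ell$ is $-\ve p$,
$\frac\ve2p^2$ and $\frac\ve2p^2+\nu$, respectively. Let
$W=\{uv>\de^6\}$ in row 4, and $W=\{u>\de^3\}$ in rows 5 and 6. For
$k_1,k_2,k_3\in\Z$, a \emph{box} is given by the condition
$p\in I(w,k_3)$ together with the following data:
\[
\begin{array}{llll}
 \text{row 4:}&\frac{a+b}2\in I(\rho,k_1),&\frac{a-b}2\in I(\rho,k_2),
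   &w=D\de^2e^{\rho(k_1-k_2)};\\[2pt]
 \text{row 5:}&a\in I(\rho,k_1),&b-a\in I(\rho,k_2),
   &w=D\de^2e^{\rho(k_1+k_2)/2};\\[2pt]
 \text{row 6:}&a\in\R,&b\in\R,&w=\de^2 .
\end{array}
\]
In row 6 the only index is $k_3$. The \emph{box cells} are the
intersections of the boxes with the set
\[
 \begin{cases}
  K\setminus W&\text{in rows 4 and 5},\\
  \{u\le\de^3,\ v^2\ge\de\}&\text{in row 6, if }\nu=\ve,\\
  \{u\le\de^3,\ \de\le v^2\le\de^{-5/4},\ v|f(p)|>\de^{1/2}\}
   &\text{in row 6, if }\nu=-\ve .
 \end{cases}
\]
For a box cell, $m_U=f(wk_3)Q^*$, and $U^+$ is obtained from the box by
joining to each defining interval its two neighbours of the same length.

Row 6 has the following further cells:
\begin{itemize}
\item $W$ itself, with functional $\ve S^*$ and weight $\theta(v^2)1_W$;
\item $U_0=\{u\le\de^3,\ v^2<\de\}$, with functional $\ve S^*$;
\item if $\nu=-\ve$, the two cells
$U_\pm=\{u\le\de^3,\ v^2\ge\de,\ v|f(p)|\le\de^{1/2},\ \pm p\le0\}$, with
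functionals $\ve(\pm\sqrt2R^*-2Q^*)$. Points with $p=0$ are assigned to
$U_+$ only.
\end{itemize}
\end{definition}

In terms of polynomials, $f$ is replaced by a nearby value on a box cell,
by its leading term on $W$ and $U_0$, and by its tangent at a root on
$U_\pm$.

\begin{proposition}\label{check}
The cells of Definition \ref{cells} satisfy {\rm(C1)}, {\rm(C2)} and
{\rm(C3)}.
\end{proposition}

\begin{proof}
(C1) If an enlarged box contains a given point, there are at most three
choices for each of its indices in turn. This gives the bound $27$ in rows
4 and 5, and $3+4$ in row 6. Rows 1--3 have at most three cells.

(C2) Only box cells need attention. On a box we have
\begin{equation}\label{width}
 e^{-\rho}\le\frac{v^2w}{D\de^2}\le e^{\rho}\quad\text{(row 4)},\qquad
 e^{-\rho}\le\frac{vw}{D\de^2}\le1\quad\text{(row 5)}.
\end{equation}
So on a box cell, $u/(vw)$ is at most $\de^4e^\rho/D$, $\de e^\rho/D$ and
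$\de^{1/2}$ in rows 4, 5 and 6, respectively. In each case
\begin{equation}\label{slow}
 u/(vw)\to0\quad\text{as }\de\to0,\text{ uniformly on all box cells.}
\end{equation}
By \eqref{law}, left multiplication by an element of $L$ changes $a$ and
$b$ by $O(1)=o(\rho)$, and $p$ by $O(u/v)=o(w)$. This proves (C2).

(C3) We take $g'_\de=1_Wg_\de$ and $g''_\de=1_{K\setminus W}\,g_\de$.

\emph{The function $g'_\de$.} In rows 1--5, the set $W$ is right
$Z$-invariant, and the closure of $W\ell$ in $V^*$ lies in the orbit
$K\ell$. Hence $g'_\de=1_Wh_\ell$ has compact support in $K/Z\cong K\ell$.
In row 6,
\[
 g'_\de(t)=h(t\ell)-\theta(v^2)\,h(t\ell-\nu v^2Q^*),\qquad t\in W.
\]
This vanishes for large $|t\ell|$, and tends to $0$ uniformly as $v\to0$.
So on a set $\{|g'_\de|\ge c\}$ with $c>0$, the point $t\ell$ is bounded,
while $\ve s(t\ell)=u^2$ and $\ve\nu\Phi(t\ell)=2u^2v^2$ are bounded away
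from $0$. Such a set is relatively compact in $K\cong K\ell$.

\emph{The function $g''_\de$.} A point $t\notin W$ lies in no cell only if
$i=6$, $\nu=-\ve$, $v>\de^{-5/8}$ and $v|f(p)|>\de^{1/2}$. Then
$|t\ell|\ge v^2|f(p)|>\de^{-1/8}$, so $g_\de(t)=0$ for small $\de$. For
the other points $t\notin W$ we claim that
\begin{equation}\label{close}
 |t\ell-tm_U|\le\eta_\de\,(1+|t\ell|)\quad\text{for }t\in U,
\end{equation}
with $\eta_\de\to0$ independent of $t$ and $U$. This suffices. Indeed, let
$h$ be supported in the ball of radius $c$, and let $\eta_\de\le\frac12$.
If $|t\ell|>2c+1$, then $h(t\ell)=h(tm_U)=0$. Otherwise
$|t\ell-tm_U|\le(2c+2)\eta_\de$, and $h$ is uniformly continuous.

It remains to prove \eqref{close}. In rows 1--3, and on $U_0$, its left
side is at most $\de$.

On $U_\pm$, the polynomial of $\ell-m_U$ is $\frac\ve2(p\pm\sqrt2)^2$.
Thus $t(\ell-m_U)=\ve(\frac12\zeta^2,-u\zeta,u^2)$ with
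$\zeta=v(p\pm\sqrt2)$. Here $u\le\de^3$ and
$|\zeta|=2v|f(p)|/(|p|+\sqrt2)\le\sqrt{2\de}$, so the left side is
$O(\de)$.

On a box cell we have $u\le vw$ for small $\de$, by \eqref{slow}. So
\eqref{action} and Taylor's formula give
\[
 |t\ell-tm_U|\le v^2w\,\big(|f'(p)|+w|f''(p)|\big).
\]
In row 4, the right side is $v^2w\le D\de^2e^\rho$, by \eqref{width}. In
row 5, it is $vw(|vp|+vw)$, where $vw\le D\de^2$ and
$|vp|\le1+\frac12v^2p^2\le1+|t\ell|$. In row 6, it is at most
$\de^2v^2(p^2+2)$. This is at most $2\de^2|t\ell|$ if $\nu=\ve$, and at
most $2\de^2|t\ell|+4\de^{3/4}$ if $\nu=-\ve$. So \eqref{close} holds in
all cases.
\end{proof}

\section{The C*-algebra of $G_6$}\label{final}

From now on, $\si_{\ell,\de}$ is the map \eqref{sum} formed with the cells
of Definition \ref{cells}.

\begin{definition}\label{dstar}
Let $D^*(G_6)$ be the set of fields $\phi\in CB(\wh G)$ such that
$\phi|_{\GA_0}\in C_0(\GA_0)$ and \eqref{bcl} holds for every $\ell$ in
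rows 1--6.
\end{definition}

\begin{theorem}[Inoue, Lin and Ludwig]\label{main}
The C*-algebra $C^*(G_6)$ is almost $C_0(\K)$, and the Fourier transform
maps it onto $D^*(G_6)$. In particular, $D^*(G_6)$ is a C*-subalgebra of
$l^\infty(\wh{G_6})$ isomorphic to $C^*(G_6)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{recon} with $\B_i=\bigoplus_\ell\B(L^2(K))$ and
$\si_{i,\de}=\bigoplus_\ell\si_{\ell,\de}$, the finite sums being over row
$i$. Its hypotheses hold by Propositions \ref{strata}, \ref{reduce} and
\ref{check}. Hence $\F(C^*(G_6))=D^*(G_6)$.

Definition \ref{almost} asks for maps whose values are continuous fields,
whereas $\si_{\ell,\de}(\phi)$ is only an operator on $L^2(K)$. We
therefore compose with linear contractions
$\beta_k:\B(L^2(K))\to CB(\GA_\ell)$. If $\GA_\ell$ is a point, let
$\beta_k$ be the identity. Otherwise $\GA_\ell\cong\R$ and
$L^2(K)=L^2(\R)\otimes L^2(N)$. The isometries
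$J_y\xi=\sqrt k\,1_{[y,y+1/k]}\otimes\xi$ of $L^2(N)$ into $L^2(K)$ depend
norm continuously on $y\in\R$, and we put $\beta_k(T)(y)=J_y^*TJ_y$. For a
field $\phi\in CB(\GA_\ell)$ this gives
\[
 \beta_k(\phi)(y)=k\int_y^{y+1/k}\phi(y')\,dy' .
\]
So $\beta_k$ maps $C_0(\GA_\ell,\K)$ into itself, and
$\beta_k(\wh F|_{\GA_\ell})\to\wh F|_{\GA_\ell}$ in norm by Proposition
\ref{strata}(1). For $\phi\in CB(S_{i-1})$ and $k\ge2$, let
$\Lambda_{i,k}(\phi)$ be $\phi$ on $S_{i-1}$ and
$\beta_k(\si_{\ell,1/k}(\phi))$ on each $\GA_\ell\subset\GA_i$. These
linear maps have norm at most $\sqrt{27}$, and by \eqref{bcl} they satisfy
the condition of Definition \ref{almost}.
\end{proof}

\begin{remark}\label{compare}
We compare Definition \ref{dstar} with the definition printed in Section 7
of the arXiv version of \cite{ILL1}.
\begin{enumerate}
\item Where the formulas of \cite{ILL1} disagree with one another, we have
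followed the ones used in the proofs of its Section 6. In particular, the
coefficient of $\ve Q^*$ in row 5 is
$\frac12k_3^2\de^4D^2e^{\rho(k_1+k_2)}$, rows 1 and 2 use $\si_0$, and in
rows 4--6 the representation $\si_{cQ^*}$ is induced from $\exp\h$. We
have also corrected the sign of $m_U$ in row 4, as \eqref{action}
requires.

\item In \cite{ILL1} the fields must also vanish at infinity, and their
adjoints must satisfy the boundary conditions. Vanishing at infinity has
to be understood as in Section 2 of that paper, that is, in $\wh G$, with
$\GA_0$ included. It cannot refer to the ends of the lines in $\GA_4$ and
$\GA_5$, since each point of these lines has all characters in its
closure. So understood, it implies our condition on $\GA_0$. Fourier
transforms vanish at infinity in $\wh G$, because the sets
$\{\|\wh F\|\ge c\}$, $c>0$, are quasi-compact \cite[3.3.7]{Di}, and they
are stable under adjoints. By Theorem \ref{main}, the two extra
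requirements therefore do not change the set $D^*(G_6)$.

\item In rows 4 and 5, \cite{ILL1} uses $U^+\setminus W$ in place of
$U^+$. This multiplies $\si_{\ell,\de}(\phi)$ on the left by $1-M(1_W)$.
Fourier transforms still satisfy \eqref{bcl}. Indeed, $M(1_W)$ is a
constant field, so it multiplies $C_0(\GA_\ell,\K)$ into itself. Also
$M(1_W)\si_\ell(F)=(\si_\ell(F^*)M(1_W))^*$ lies in $C_0(\GA_\ell,\K)$, by
Lemma \ref{compact} and density, since $1_Wh_\ell$ has compact support in
$K/Z$ for $h\in C_c(V^*)$. So Lemma \ref{recon} shows that this variant
defines the same set $\F(C^*(G_6))$.
\end{enumerate}
\end{remark}

\end{document}
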